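\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\cF}{\mathcal{F}}


\title{Splitting digraphs costs a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Stiebitz, every graph of minimum degree at least $s+t+1$ splits into two parts of minimum degree at least $s$ and $t$. Fujita, Li and Wang conjectured that the same holds for color degrees in edge-colored graphs. The analogous problem for out-degrees in digraphs goes back to Stiebitz and Alon, and the known lower bounds for it are all of the form $(1+o(1))(s+t)$.

We show that in both settings Stiebitz's bound fails by a constant factor, whatever the ratio of $s$ to $t$. For every $s\ge 2$ we construct an oriented graph of minimum out-degree $3s-3$ without two disjoint subdigraphs of minimum out-degree at least $s$, and an oriented graph of minimum out-degree $2s-2$ in which every subdigraph of minimum out-degree at least $s$ meets every directed cycle.
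\end{abstract}

\section{Introduction}
Stiebitz~\cite{stiebitz} proved that every graph of minimum degree at least $s+t+1$ can be partitioned into two non-empty induced subgraphs of minimum degree at least $s$ and $t$. In an edge-colored graph, the \emph{color degree} of a vertex is the number of distinct colors on its incident edges. In 2017, Fujita, Li and Wang conjectured that the following question has a positive answer, and proved this for $a=b=2$.

\begin{problem}[cf.~\cite{flw}]\label{problem}
Let $a\ge b\ge 2$ be integers. Can every edge-colored graph of minimum color degree at least $a+b+1$ be partitioned into two non-empty induced subgraphs of minimum color degree at least $a$ and $b$?
\end{problem}

Behind Problem~\ref{problem} lies an older problem on digraphs, posed independently by Stiebitz and by Alon (see~\cite{alon,cps}). Let $F(s,t)$ be the least integer $d$ such that every digraph of minimum out-degree at least $d$ can be partitioned into two non-empty induced subdigraphs of minimum out-degree at least $s$ and $t$, and let $F(s,t)=\infty$ if there is no such integer. Thomassen~\cite{thomassen} showed that $F(1,1)=3$, and it is unknown whether $F(s,t)$ is always finite. Christoph, Petrova and Steiner~\cite{cps} proved that if $F(2,2)$ is finite, then $F(s,t)=\Theta(s+t)$.

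Complete digraphs show that $F(s,t)\ge s+t+1$. The recursively defined tournaments of Steiner~\cite{steiner} give $F(s,s)\ge 2s+\Omega(\log s)$. Through the coloring used in Section~\ref{sec:proof}, they also violate the exact bound in Problem~\ref{problem} for some large $a=b$, by a logarithmic margin. The random regular tournaments of Chen and Wang~\cite{chenwang} improve the error term to $\Omega(\sqrt s)$. Tournaments can do no better, since Alon, Bang-Jensen and Bessy~\cite{abb} showed that minimum out-degree $2s+O(\sqrt s)$ suffices to split them. To our knowledge, it has remained possible that Stiebitz's bound holds up to lower order terms, both for out-degrees and for color degrees.

We rule this out, for every ratio between the two parameters.

\begin{theorem}\label{statement}
\leavevmode
\begin{enumerate}[\upshape (i)]
\item For all integers $s\ge t\ge 1$ we have $F(s,t)\ge\max\{2s-1,\,3t-2\}$.
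\item For all integers $a\ge b\ge 2$ with $a\ge 3$, there is an edge-colored graph of minimum color degree $\max\{2a-3,\,3b-5\}$ which has no two disjoint non-empty subgraphs of minimum color degree at least $a$ and $b$.
\end{enumerate}
\end{theorem}

Part~(ii) answers Problem~\ref{problem} negatively whenever $a\ge b+4$ or $a\le 2b-6$, and hence for every pair $(a,b)$ with $a\ge 12$. Since $\max\{2x,3y\}\ge\frac65(x+y)$, both bounds exceed that of Stiebitz by a factor of at least $\frac65-o(1)$. At the two ends of the range, part~(i) reads
$$F(s,s)\ge 3s-2\qquad\text{and}\qquad F(s,1)\ge 2s-1.$$
The second inequality also closes a natural route to the conjecture of Bermond and Thomassen~\cite{bt} that minimum out-degree $2k-1$ forces $k$ disjoint cycles. That conjecture would follow by induction from $F(s,1)\le s+2$, which we now see is false for every $s\ge 4$. We do not decide whether $F(s,t)$ is finite, and we do not know whether $\max\{2s,3t\}$ is its true asymptotic value.

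Our starting point is Steiner's idea that in the $k$-fold iterated blow-up of the directed triangle, every set of less than half of the vertices contains a vertex that falls $k/2$ short of keeping half of its out-neighbors. This loss is tiny compared to the out-degree, which is about $3^k/2$. However, it means that the sets whose removal can cause such a loss at a given vertex pairwise share $k$ elements. We show that any family of sets with this property can be imitated by an acyclic gadget of out-degree just $k$. In this way the additive loss becomes a constant factor.

\medskip

\paragraph{\textbf{Terminology}}
Digraphs are finite and have neither loops nor parallel arcs. Cycles are directed, and an \emph{oriented graph} is a digraph with no cycle of length $2$. We write $N_D^+(v)$ for the set of out-neighbors of a vertex $v$ in a digraph $D$, and $D[X]$ for the subdigraph induced by $X\subseteq V(D)$. The minimum out-degree of $D$ is $\delta^+(D)$, with the convention that it is $0$ if $D$ is empty. Note that $D$ contains a cycle if $\delta^+(D)\ge1$. A non-empty family of sets is \emph{$(r,d)$-intersecting} if any $r$ of its members, not necessarily distinct, have at least $d$ elements in common.

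\section{Proof of Theorem~\ref{statement}}\label{sec:proof}
Both parts of Theorem~\ref{statement} come from the following pair of constructions.

\begin{theorem}\label{thm:main}
Let $m\ge1$ be an integer.
\begin{enumerate}[\upshape (a)]
\item There is an oriented graph in which every vertex has out-degree $3m$, and in which any two subdigraphs of minimum out-degree at least $m+1$ share a vertex.
\item There is an oriented graph in which every vertex has out-degree $2m$, and in which every subdigraph of minimum out-degree at least $m+1$ meets every cycle.
\end{enumerate}
\end{theorem}

We first derive Theorem~\ref{statement}. Part~(i) is trivial for $s=t=1$, so let $s\ge t\ge1$ with $s\ge2$, and put $d:=\max\{2s-2,\,3t-3\}$. If $d=2s-2$, take the oriented graph from~(b) with $m=s-1$. Otherwise $t\ge2$, and we take the one from~(a) with $m=t-1$. In either case we obtain an oriented graph $D$ in which all out-degrees equal $d$, and which has no two disjoint subdigraphs of minimum out-degree at least $s$ and $t$. Hence $F(s,t)\ge d+1$, proving~(i).

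For~(ii), take this $D$ for $s=a-1$ and $t=b-1$. By passing to a strong component that no arc leaves, we may assume that every vertex of $D$ also has an in-neighbor. Let $G$ be the underlying graph of $D$, and give the edge arising from an arc $(u,v)$ the color $v$. At a vertex $u$, the outgoing arcs receive distinct colors different from $u$, and all incoming arcs receive the color $u$. So every vertex of $G$ has color degree $d+1=\max\{2a-3,\,3b-5\}$. For the same reason, if $G[X]$ has minimum color degree at least $c$, then $\delta^+(D[X])\ge c-1$. Two disjoint subgraphs as in~(ii) would therefore contradict the choice of $D$.

\medskip

The proof of Theorem~\ref{thm:main} uses two known results. The first concerns the tournaments $T_k$, where $T_0$ is a single vertex and $T_{k+1}$ arises by substituting a copy of $T_k$ for each vertex of a directed triangle.

\begin{theorem}[Steiner~\cite{steiner}]\label{thm:steiner}
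Let $k\ge0$ and $n=\frac{3^k-1}{2}$. The tournament $T_k$ has $2n+1$ vertices, each of out-degree $n$, and $\delta^+(T_k[X])\le\frac{n-k}{2}$ for every $X\subseteq V(T_k)$ with $|X|\le n$.
\end{theorem}

The second was derived from a theorem of Haight~\cite{haight} in additive number theory.

\begin{theorem}[Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{ahlnvw}]\label{thm:dominated}
For all positive integers $g$ and $\ell$ there is a non-empty finite digraph in which every cycle has length at least $g$, and every set of at most $\ell$ vertices is contained in the out-neighborhood of some vertex.
\end{theorem}

We now describe the gadgets. Fix integers $r,m\ge1$ and put $d:=(r+1)m$. With every $(r,d)$-intersecting family $\cF$ of subsets of a finite set we associate a digraph $H(\cF)$. It has one \emph{root}, some \emph{inner vertices} and some \emph{terminals}. The terminals are elements of $\bigcup\cF$, and all other vertices are new. The definition is by recursion on $|\cF|$.
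\begin{itemize}
\item If $|\cF|\le r$, choose $d$ elements common to all members of $\cF$. These are the terminals, and $H(\cF)$ consists of a root with an arc to each of them.
\item If $|\cF|\ge r+1$, choose distinct members $S_0,\dots,S_r$ of $\cF$. Each family $\cF\setminus\{S_i\}$ is again $(r,d)$-intersecting. For each $i\in\{0,\dots,r\}$ take $m$ copies of $H(\cF\setminus\{S_i\})$. These $d$ copies may share terminals, but are otherwise disjoint. Add a new root with an arc to the root of each copy. The old roots become inner vertices.
\end{itemize}
By induction, $H(\cF)$ is acyclic, its terminals have out-degree $0$, and all its other vertices have out-degree $d$. The device of omitting one of $r+1$ members at a time is borrowed from the interpolation theorem of Baker and Pixley~\cite{bp} for near-unanimity operations. For $r=2$ it amounts to building a Boolean function from majority-of-three gates. Gadget replacements in digraphs also underlie the reduction in~\cite{cps}.

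\begin{lemma}\label{lem:gadget}
Let $A\subseteq V(H(\cF))$ be a set such that every non-terminal vertex in $A$ has at least $m+1$ out-neighbors in $A$. If $A$ contains the root, then $A$ meets every member of $\cF$.
\end{lemma}

\begin{proof}
Suppose that some $S\in\cF$ is disjoint from $A$. We show by induction on $|\cF|$ that the root is not in $A$. If $|\cF|\le r$, then all out-neighbors of the root lie in $S$. So the root has no out-neighbor in $A$, and cannot belong to $A$.

Now let $|\cF|\ge r+1$, and consider an index $i$ with $S_i\ne S$ and a copy $H'$ of $H(\cF\setminus\{S_i\})$. All out-neighbors of the non-terminal vertices of $H'$ lie in $H'$, so $A\cap V(H')$ satisfies the degree condition of the lemma in $H'$. As $S\in\cF\setminus\{S_i\}$, the induction hypothesis shows that the root of $H'$ is not in $A$. At most one index $i$ has $S_i=S$. Thus the root of $H(\cF)$ has at most $m$ out-neighbors in $A$, and again it cannot belong to $A$.
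\end{proof}

Next we substitute such gadgets for the out-neighborhoods of an oriented graph.

\begin{lemma}\label{lem:substitute}
Let $\Gamma$ be an oriented graph with vertex set $Z$. For every $z\in Z$, let $\cF_z$ be an $(r,d)$-intersecting family of subsets of $N^+_\Gamma(z)$, where $d=(r+1)m$. Then there is an oriented graph $D$ with $Z\subseteq V(D)$, in which every vertex has out-degree $d$, such that the following hold.
\begin{enumerate}[\upshape (1)]
\item For every cycle $C$ of $D$, the set $V(C)\cap Z$ is the vertex set of a cycle of $\Gamma$.
\item If $A\subseteq V(D)$ satisfies $\delta^+(D[A])\ge m+1$ and $z\in A\cap Z$, then $A$ meets every member of $\cF_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the vertex set $Z$ without any arcs. For each $z\in Z$, add a copy $H_z$ of $H(\cF_z)$ with root $z$ and with its own new inner vertices. Its terminals lie in $N^+_\Gamma(z)$, so $z$ is not among them. Call the resulting digraph $D$. Every vertex of $D$ is a non-terminal vertex of exactly one $H_z$, and it has the same out-neighbors in $D$ as in this $H_z$. Hence all out-degrees equal $d$, and (2) follows by applying Lemma~\ref{lem:gadget} to $A\cap V(H_z)$.

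The inner vertices of all the gadgets together induce an acyclic subdigraph, so every cycle $C$ of $D$ meets $Z$. Starting at a vertex $z\in V(C)\cap Z$, the cycle stays in $H_z$ until it next arrives in $Z$. It does so at a terminal of $H_z$, which is an out-neighbor of $z$ in $\Gamma$. So the vertices of $V(C)\cap Z$, in their order along $C$, form a cycle of $\Gamma$. This proves~(1). In particular, every cycle of $D$ has length at least $3$, and $D$ is an oriented graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:substitute} twice, with $r=2$ for~(a) and with $r=1$ for~(b).

\medskip

\paragraph{\textbf{Part (a).}}
Let $k:=3m$, $n:=\frac{3^k-1}{2}$, $\Gamma:=T_k$ and $Z:=V(\Gamma)$. For $z\in Z$ define
$$\cF_z:=\Big\{S\subseteq N^+_\Gamma(z)\ :\ |S|\ge\frac{n+k}{2}\Big\}.$$
This family is non-empty, because $|N^+_\Gamma(z)|=n\ge k$. Any two of its members have at least $2\cdot\frac{n+k}{2}-n=3m$ common elements, so it is $(2,3m)$-intersecting. Let $D$ be the oriented graph provided by Lemma~\ref{lem:substitute} with $r=2$. All its out-degrees equal $3m$.

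Suppose that $A,B\subseteq V(D)$ are disjoint and that $D[A]$ and $D[B]$ both have minimum out-degree at least $m+1$. Each of them contains a cycle, so by~(1) both $A$ and $B$ meet $Z$. Since $|Z|=2n+1$, we may assume by symmetry that $X:=A\cap Z$ satisfies $1\le|X|\le n$. By Theorem~\ref{thm:steiner}, some $z\in X$ satisfies $|N^+_\Gamma(z)\cap X|\le\frac{n-k}{2}$. Then
$$|N^+_\Gamma(z)\setminus X|\ge n-\frac{n-k}{2}=\frac{n+k}{2}.$$
So $N^+_\Gamma(z)\setminus X$ is a member of $\cF_z$ that is disjoint from $A$, although $z\in A$. This contradicts~(2), and proves~(a).

\medskip

\paragraph{\textbf{Part (b).}}
Let $d:=2m$. Call a digraph \emph{good} if it has at least $d$ vertices, has no cycle of length at most $d$, and every set of $d$ vertices lies in the out-neighborhood of some vertex. The digraph given by Theorem~\ref{thm:dominated} for $g=d+1$ and $\ell=d$ is good. Indeed, each of its vertices has an in-neighbor, so it contains a cycle and thus has more than $d$ vertices.

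Let $\Gamma$ be a good digraph with as few vertices as possible, and let $Z:=V(\Gamma)$. As $d\ge2$, it is an oriented graph. A set of $d$ vertices together with a common in-neighbor shows that $|Z|\ge d+1$.

Call a set $W\subseteq Z$ \emph{closed} if it contains every vertex of $\Gamma$ that has at least $d$ out-neighbors in $W$. If $W$ is closed and $|W|\ge d$, then $\Gamma[W]$ is good. By the minimality of $\Gamma$, we conclude that
\begin{equation}\label{eq:closed}
\text{$Z$ is the only closed set with at least $d$ elements.}\tag{$*$}
\end{equation}
In particular, every $z\in Z$ has out-degree at least $d$ in $\Gamma$, for otherwise $Z\setminus\{z\}$ would be closed. The family $\cF_z$ of all $d$-element subsets of $N^+_\Gamma(z)$ is therefore non-empty, and so it is $(1,d)$-intersecting. Let $D$ be the oriented graph provided by Lemma~\ref{lem:substitute} with $r=1$. All its out-degrees equal $2m$.

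Suppose that $A\subseteq V(D)$ satisfies $\delta^+(D[A])\ge m+1$ and avoids some cycle $C$ of $D$, and put $W:=Z\setminus A$. By~(1), the set $W$ contains the vertex set of a cycle of $\Gamma$, whence $|W|>d$. If a vertex $z\in Z$ has at least $d$ out-neighbors in $W$ in the digraph $\Gamma$, then some member of $\cF_z$ is disjoint from $A$, and (2) yields $z\in W$. Thus $W$ is closed, and \eqref{eq:closed} gives $W=Z$. But $D[A]$ contains a cycle, so $A$ meets $Z$ by~(1). This contradiction proves~(b).
\end{proof}

\end{document}
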